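\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,bbm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\bs{\boldsymbol}
\def\one{\mathbbm{1}}
\def\ii{\mathrm{i}}
\def\eps{\epsilon}
\DeclareMathOperator{\err}{err}

\title[Walsh spider diffusions with time dependent weights]{Walsh spider diffusions with time dependent weights as time changed multi-parameter processes}
\author{Claude}
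\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given independent regular diffusions on the edges of a star shaped graph, we show that exactly one multi-parameter time change turns them into a Walsh spider diffusion with prescribed weights. The edge processes are arbitrary, and the weights may be any positive $\frac12$-H\"older functions of time. For uniformly elliptic edges, $\frac14$-H\"older weights suffice. With three or more edges both exponents are optimal: below them the diffusion can exist and be unique in law without being a time change of the edge processes. With two edges every exponent suffices.
\end{abstract}

\maketitle

\section{Introduction}

Place a one-dimensional diffusion on each of the $N$ edges of a star, and let the excursions from the vertex choose edge $i$ with weight $\alpha_i$. The result is a Walsh spider diffusion. It goes back to Walsh \cite{W78}, and it has been constructed by semigroup methods \cite{BPY,FW} and by excursion theory \cite{Sa}. For $N\ge3$, Tsirelson \cite{Ts} proved that Walsh Brownian motion cannot be realized in a Brownian filtration. Bayraktar, Zhang and Zhang \cite{BZZ} found a substitute for a strong solution. They start from independent reflecting diffusions $Y_1,\dots,Y_N$ and share the running time among them so that their local times stay proportional to the weights. Their theorem requires constant weights, recurrent edges, and bounded, Lipschitz, uniformly elliptic coefficients.

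In this paper we remove the conditions on the edges, let the weights depend on time, and determine how much H\"older regularity in time is needed. If the inverse local times of the $Y_i$ have Laplace exponents of order at most $\lambda^\beta$, then $\beta/2$-H\"older weights give a unique time change; see Theorem~\ref{thm}. One can always take $\beta=1$, and for the edges of \cite{BZZ} one can take $\beta=1/2$. For $N\geq3$ and every $\beta\in(0,1)$ the exponent $\beta/2$ cannot be lowered; see Theorem~\ref{thm:sharp}. In particular, for three Brownian edges, all $\gamma$-H\"older weights can be realized by a time change if and only if $\gamma\ge1/4$.

With constant weights the time change is explicit. With variable weights it solves a closed loop equation, because the weights are read at a time that depends on the allocation itself. Suppose that two allocations of local time are at distance $\delta$. During the next $\delta$ units of local time their distance changes by about $\delta\,\tau(\delta)^\gamma$, where $\tau$ is an inverse local time. We show that these changes are nearly centered, so that it is their squares that accumulate. This leads to the condition $2\gamma\ge\beta$. The main difficulty is that each allocation has already seen part of the future noise of the other.

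The closest work besides \cite{BZZ} is the following. Barlow, Burdzy, Kaspi and Mandelbaum \cite{BBKM} used a two-parameter time change, rooted in the bandit problem \cite{Ma}, for two Brownian edges with weights depending on the local time. Time dependent skew Brownian motion, the case of two Brownian edges, is studied in \cite{We,EM,BO}. For $N$ edges, Martinez and Ohavi \cite{MO} proved weak existence and uniqueness when the weights are Lipschitz in time and local time; they do not construct the process from the edge processes. General and sticky diffusions with constant weights are represented as one-parameter time changes of other Walsh processes in \cite{An,BC,To}. Our equation is a multiple time change equation in the sense of \cite{Ku80} and \cite[Chapter 6]{EK}. For such equations pathwise uniqueness is known in special cases such as \cite{CPU}, and the lack of a general result is noted in \cite{Ku14}.

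Several devices are borrowed. Lemma~\ref{lem:corrector} is a transformation in the spirit of Zvonkin \cite{Zv}. For two edges we use the classical trick of taking the maximum and minimum of two solutions; see \cite[Chapter IX]{RY}. The counterexample amplifies a small separation by square root fluctuations along a cascade of scales, as Hess-Childs and Rowan \cite{HR} do for additive SDEs. Our field is deterministic and depends on time alone, so the fluctuations have to come from the edge processes.

Section~\ref{sec:main} contains the definitions and the results. Section~\ref{sec:proof} proves Theorem~\ref{thm}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Preliminary and main results}\label{sec:main}

Let $\Gamma$ be a star with vertex $v$ and edges $e_1,\dots,e_N$, $N\ge2$. We identify $e_i$ with an interval $I_i=[0,l_i)$ or $[0,l_i]$, and $\Gamma$ with the set of points of $\prod_iI_i$ having at most one nonzero coordinate. Vectors are compared coordinatewise, and $\bs s<\bs t$ means strict inequality in every coordinate. We write $|\cdot|$ for the maximum norm, $|\cdot|_1$ for the $\ell^1$ norm, and $\bs1=(1,\dots,1)$.

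\begin{assume}\label{assume}
$ $
\begin{enumerate}[(i)]
\item Each $Y_i$ is a conservative diffusion on $I_i$ that reaches every point from every point with positive probability.
\item The weights $\alpha:[0,\infty)\to(0,1)^N$ satisfy $\sum_i\alpha_i=1$ and are locally $\gamma$-H\"older for some $\gamma\in(0,1/2]$.
\end{enumerate}
\end{assume}

Thus the scale and speed of $Y_i$ are arbitrary, and $Y_i$ may be transient or sticky. Fix a local time $L^i$ of $Y_i$ at $0$, and let $\tau_i(a)=\inf\{s:L^i(s)>a\}\in[0,\infty]$. We use the following classical facts \cite{IM}. The support of $dL^i$ is the zero set of $Y_i$. When $Y_i(0)=0$, the process $\tau_i$ is a strictly increasing, possibly killed, subordinator, with $\E e^{-\lambda\tau_i(a)}=e^{-a\Phi_i(\lambda)}$. Its drift $d_i\geq0$ satisfies $\int_0^s\one_{\{Y_i=0\}}\,dr=d_iL^i(s)$. Finally, by Krein's theory \cite{KW}, \cite[Chapter 15]{SSV}, there are $k_i\ge0$ and a positive measure $\varrho_i$ with
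\begin{equation}\label{eq:krein}
\Phi_i(\lambda)=k_i+d_i\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+x}\,\varrho_i(dx).
\end{equation}

Fix a starting point $x^0\in\Gamma$. Let $Y_1,\dots,Y_N$ be independent canonical processes started from the coordinates of $x^0$, with augmented natural filtrations $(\cF^i_s)$. Put $\bs Y(\bs s)=(Y_i(s_i))_i$, and let $\cF_{\bs s}$ be the completion of $\cF^1_{s_1}\otimes\dots\otimes\cF^N_{s_N}$. A random vector $\bs S$ is a \emph{stopping point} if $\{\bs S\le\bs s\}\in\cF_{\bs s}$ for all $\bs s$. In that case $\cF_{\bs S}$ consists of the events $E$ with $E\cap\{\bs S\le\bs s\}\in\cF_{\bs s}$ for all $\bs s$.

\begin{definition}
A random time change is a continuous nondecreasing $\R_+^N$-valued process $\bs T$ such that $\bs T(0)=0$ and each $\bs T(t)$ is a stopping point.
\end{definition}

Let $\cD_i$ be the class of bounded continuous functions $f$ on $I_i$ for which there are a bounded Borel function $\cL_if$ and a number $D_if$ such that
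\begin{equation}\label{eq:edgemart}
f(Y_i(s))-\int_0^s\cL_if(Y_i(r))\one_{\{Y_i(r)>0\}}\,dr-D_if\,L^i(s)
\end{equation}
is a martingale for every starting point. A \emph{test function} is a function $f$ on $\Gamma$ whose restriction to each $e_i$ lies in $\cD_i$. We put $\cL f=\cL_if$ on $e_i\setminus\{v\}$.

\begin{definition}\label{def:walsh}
A continuous adapted $\Gamma$-valued process $X$ is a Walsh diffusion with weights $\alpha$ if there is a continuous adapted nondecreasing process $L$, with $L(0)=0$ and $dL$ carried by $\{X=v\}$, such that
\begin{equation}\label{eq:sticky}
\int_0^t\one_{\{X(s)=v\}}\,ds=\sum_id_i\int_0^t\alpha_i(s)\,dL(s)
\end{equation}
and, for every test function $f$, the following is a local martingale:
\begin{equation}\label{eq:mp}
f(X(t))-\int_0^t\cL f(X(s))\one_{\{X(s)\ne v\}}\,ds-\sum_iD_if\int_0^t\alpha_i(s)\,dL(s).
\end{equation}
\end{definition}

Suppose that $Y_i$ is a reflecting diffusion with coefficients $b_i,\sigma_i$ as in \cite{BZZ}, and that $L^i$ is its reflection term at $0$. Then $d_i=0$, and It\^o's formula gives $\cL_if=\frac12\sigma_i^2f''+b_if'$ and $D_if=f'(0)$. For constant weights we therefore recover the diffusion with gluing condition $\sum_i\alpha_iD_if=0$ considered there.

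\begin{thm}\label{thm}
Let Assumption~\ref{assume} hold. Suppose that either $N=2$ or
\begin{equation}\label{eq:index}
\Phi_i(\lambda)=O(\lambda^{2\gamma})\quad\text{as }\lambda\to\infty,\qquad i=1,\dots,N.
\end{equation}
Then there is a unique random time change $\bs T$ such that $X=\bs Y(\bs T)$ is a Walsh diffusion with weights $\alpha$ in the filtration $(\cF_{\bs T(t)})$. It is the only random time change that solves
\begin{equation}\label{eq:balance}
\sum_iT_i(t)=t,\qquad L^i(T_i(t))=\int_0^t\alpha_i(s)\,dL(s),\qquad\text{where }L(t)=\sum_jL^j(T_j(t)).
\end{equation}
The process $X$ is strong Markov (inhomogeneous in time), and every Walsh diffusion with weights $\alpha$ started from $x^0$ has the law of $X$.

If $\alpha$ is constant, then almost surely, for every $t$, the vector $\bs T(t)$ is the only solution $\bs s$ of $\sum_is_i=t$ and $L^1(s_1)/\alpha_1=\dots=L^N(s_N)/\alpha_N$.
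\end{thm}

\begin{thm}\label{thm:sharp}
Let $N\ge3$, $\beta\in(0,1)$ and $x^0=v$. Let each $Y_i$ be an instantaneously reflecting Bessel process of dimension $2-2\beta$, with local time normalized so that $\Phi_i(\lambda)=\lambda^\beta$. For every $\gamma<\beta/2$ there are $\gamma$-H\"older weights $\alpha_i\ge1/(2N)$ with the following property. A Walsh diffusion with weights $\alpha$ exists and is unique in law, but there is no random time change $\bs T$ for which $\bs Y(\bs T)$ is one.
\end{thm}

\begin{cor}
Under Assumption~\ref{assume}, the conclusions of Theorem~\ref{thm} hold
\begin{enumerate}[(i)]
\item for arbitrary edges if $\gamma=1/2$, and in particular for all constant weights;
\item for $\gamma=1/4$ if, near $0$, each $Y_i$ is an instantaneously reflecting diffusion with bounded measurable coefficients $b_i,\sigma_i$ and $\sigma_i^2$ bounded away from zero.
\end{enumerate}
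For $N\ge3$, neither exponent can be lowered.
\end{cor}

\begin{proof}
By \eqref{eq:krein} we always have $\Phi_i(\lambda)=O(\lambda)$, which gives (i). Let $\mathsf s_i$ and $\mathsf m_i$ be the scale function and speed measure, normalized to match $L^i$, with $\mathsf s_i(0)=0$. Per unit of local time, excursions reach $x$ at rate $1/\mathsf s_i(x)$, and the expected time spent in $[0,x]$ is at most $\mathsf m_i([0,x])$. Hence $\Phi_i(\lambda)\le1/\mathsf s_i(x)+\lambda\mathsf m_i([0,x])$. In case (ii), the choice $x=\lambda^{-1/2}$ gives $\Phi_i(\lambda)=O(\sqrt\lambda)$. For optimality, apply Theorem~\ref{thm:sharp} with $\beta$ close to $1$, and with $\beta=1/2$.
\end{proof}

\begin{remark}
For constant weights, part (i) is the main theorem of \cite{BZZ} without its assumptions on the coefficients and on recurrence. Unlike \cite{MO}, we do not let the weights depend on the local time, and our edge dynamics are homogeneous in time.
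\end{remark}

\section{Proof of Main Result}\label{sec:proof}

We work on the scale of local time. Put
\[
\bs L(\bs s)=(L^i(s_i))_i,\qquad\bs\tau(\bs a)=(\tau_i(a_i))_i,\qquad h(\bs a)=\sum_i\tau_i(a_i)\in[0,\infty],
\]
and let $\cH_{\bs a}$ be the completion of $\bigotimes_i\cF^i_{\tau_i(a_i)}$. As completed products of right-continuous filtrations, $(\cF_{\bs s})$ and $(\cH_{\bs a})$ are right-continuous \cite[Section 3]{BZZ}.

We use freely the following elementary properties of stopping points, stated for $(\cH_{\bs a})$. Maxima and limits of stopping points are stopping points. So is any $\cH_{\bs a}$-measurable vector $\bs b\ge\bs a$, where $\bs a$ is a stopping point. If $\bs a,\bs b$ are stopping points and $E\in\cH_{\bs a}$, then $E\cap\{\bs a\le\bs b\}\in\cH_{\bs b}$. Approximating a bounded stopping point $\bs a$ from above by finitely valued ones gives two more facts.
\begin{enumerate}
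\item[(M)] Given $\cH_{\bs a}$, on $\{h(\bs a)<\infty\}$, the components of $\bs Y^{\bs a}:=(Y_i(\tau_i(a_i)+\cdot))_i$ are independent copies of the $Y_i$ started at $0$.
\item[(O)] Optional sampling at bounded stopping points holds for products of right-continuous martingales, one in each coordinate. The same is true in $(\cF_{\bs s})$.
\end{enumerate}
In particular, (O) applies for $\operatorname{Re}\lambda>0$ to
\begin{equation}\label{eq:exp}
\exp\Big(-\lambda h(\bs a)+\sum_ia_i\Phi_i(\lambda)\Big),\qquad e^{-\lambda\infty}:=0.
\end{equation}

\begin{definition}
An optional path (cf.\ \cite{W81}) is a family $(\ell(u))$ of bounded $(\cH_{\bs a})$-stopping points whose coordinates are nondecreasing and $1$-Lipschitz in $u$. Its clock is $H(u)=h(\ell(u))$ and its filtration is $(\cH_{\ell(u)})$. It is an allocation if $|\ell(u)|_1=u$ for all $u\geq0$ and all $\dot\ell_i$ are bounded below by a positive constant.
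\end{definition}

An optional path evaluated at a bounded stopping time of its filtration is a stopping point. Hence we may switch, at a stopping time, to a constant velocity that is known at that time, and the path remains optional.

\begin{lemma}\label{lem:jumps}
Let $\ell$ be an allocation, and put $\tau_i(0-)=0$. Almost surely there is no $u\geq0$ with $H(u-)<\infty$ at which two of the processes $\tau_i(\ell_i(\cdot))$ jump.
\end{lemma}

\begin{proof}
At $u=0$ this holds because $x^0\in\Gamma$. By (M) at $\ell(k/n)$, the probability that $H(k/n)<\infty$ and that two of the processes have jumps larger than $\eps$ in $(k/n,(k+1)/n]$ is $O(n^{-2})$. Sum over $k\le n\bar u$ for a fixed $\bar u$, and let $n\to\infty$.
\end{proof}

For $t^*\ge0$ consider the following equation for an allocation:
\begin{equation}\label{eq:lt}
\ell(u)=\int_0^u\alpha(H(s)\wedge t^*)\,ds .
\end{equation}
The next proposition shows that it is equivalent to \eqref{eq:balance}.

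\begin{prop}\label{prop:reduce}
$ $
\begin{enumerate}[(i)]
\item Let $\ell$ solve \eqref{eq:lt}. Almost surely, for each $t$ there is exactly one pair $(\bs s,u)=:(\bs T(t),L(t))$ with $|\bs s|_1=t$ and $\bs L(\bs s)=\ell(u)$. The process $\bs T$ is a random time change that solves \eqref{eq:balance} on $[0,t^*]$. Moreover $\bs Y(\bs T)\in\Gamma$, and $dT_i=dt$ on $\{Y_i(T_i)>0\}$.
\item Every random time change that solves \eqref{eq:balance} on $[0,t^*]$ is obtained on $[0,t^*]$ in this way.
\end{enumerate}
\end{prop}

\begin{proof}
We first relate the two filtrations. Checking product sets shows that
\[
E\cap\{\bs L(\bs s)<\bs a\}\in\cH_{\bs a}\ \text{ for }E\in\cF_{\bs s},\qquad E\cap\{\bs\tau(\bs a)<\bs s\}\in\cF_{\bs s}\ \text{ for }E\in\cH_{\bs a}.
\]
Take unions over rational points and use right-continuity. It follows that $\bs L(\bs S)$ is an $(\cH_{\bs a})$-stopping point for every finite $(\cF_{\bs s})$-stopping point $\bs S$. It also follows that
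\begin{equation}\label{eq:transfer}
E\cap\{\bs\tau(\ell(u))\le\bs s\}\in\cF_{\bs s}\quad\text{for }E\in\cH_{\ell(u)}.
\end{equation}

\emph{(i):} The equality $\bs L(\bs s)=\ell(u)$ means that $\tau_i(\ell_i(u)-)\le s_i\le\tau_i(\ell_i(u))$ for all $i$. The intervals $[H(u-),H(u)]\cap[0,\infty)$ partition $[0,\infty)$, so $t$ determines $u$. By Lemma~\ref{lem:jumps}, at most one $s_i$ is free, so $t$ determines $\bs s$. Only the free coordinate can be inside an excursion of its edge process, and there it moves at unit speed. The process $\bs T$ is nondecreasing with sum $t$, hence continuous. Since $L$ is the inverse of $H$,
\[
L^i(T_i(t))=\ell_i(L(t))=\int_0^t\alpha_i(s\wedge t^*)\,dL(s).
\]

Fix $\bs s$, and let $u_{\bs s}=\sup\{u:\bs\tau(\ell(u))\le\bs s\}$, with $\sup\emptyset=0$. By \eqref{eq:transfer} and continuity, $u_{\bs s}$ and $\ell(\cdot\wedge u_{\bs s})$ are $\cF_{\bs s}$-measurable. We have $\bs\tau(\ell(u))\le\bs T(t)$ for $u<L(t)$. Therefore $\bs T(t)\le\bs s$ if and only if there are $u\le u_{\bs s}$ and $\bs r\le\bs s$ with $|\bs r|_1=t$ and $\bs L(\bs r)=\ell(u)$. By compactness this event belongs to $\cF_{\bs s}$.

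\emph{(ii):} Let $\vartheta(u)=\inf\{t:L(t)>u\}\wedge t^*$, and define
\[
\ell(u)=\bs L(\bs T(\vartheta(u)))+\big(u-L(\vartheta(u))\big)\alpha(t^*).
\]
The first term is an $(\cH_{\bs a})$-stopping point. The second is a nonnegative function of the first, so $\ell(u)$ is a stopping point. Also $\bs L(\bs T(t))=\ell(L(t))$ for $t\le t^*$.

For $u<L(t^*)$, \eqref{eq:balance} gives $\ell(u)=\int_0^u\alpha(\vartheta(s))\,ds$. As $\alpha_i>0$, we have $L^i(T_i(t))>\ell_i(u)$ for all $t>\vartheta(u)$. Thus $T_i(\vartheta(u))=\tau_i(\ell_i(u))$, and so $\vartheta(u)=H(u)$. For $u\ge L(t^*)$ we have $H(u)\ge|\bs T(t^*)|_1=t^*$. Hence $\ell$ solves \eqref{eq:lt}.
\end{proof}

Let $\varphi_\lambda(y)=\E_y[e^{-\lambda\tau_i(0)}]>0$ for $y\in e_i$ and $\lambda>0$. Since $\E_y\int_0^\infty e^{-\lambda s}\,dL^i(s)=\varphi_\lambda(y)/\Phi_i(\lambda)$, this is a test function, with
\begin{equation}\label{eq:phi}
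\cL\varphi_\lambda=\lambda\varphi_\lambda,\qquad D_i\varphi_\lambda=d_i\lambda-\Phi_i(\lambda)<0.
\end{equation}

\begin{lemma}\label{lem:equiv}
For a random time change $\bs T$, the process $X=\bs Y(\bs T)$ is a Walsh diffusion with weights $\alpha$ in $(\cF_{\bs T(t)})$ if and only if \eqref{eq:balance} holds.
\end{lemma}

\begin{proof}
Write $X_i=Y_i(T_i)$. By (O) and localization, \eqref{eq:edgemart} evaluated at $s=T_i(t)$ is a local martingale. That is, for $f\in\cD_i$,
\begin{equation}\label{eq:changed}
f(X_i(t))-\int_0^t\cL_if(X_i)\one_{\{X_i>0\}}\,dT_i-D_if\,L^i(T_i(t))
\end{equation}
is a local martingale. Also $\one_{\{X_i=0\}}dT_i=d_i\,dL^i(T_i)$.

Suppose that \eqref{eq:balance} holds. By Proposition~\ref{prop:reduce}, $X\in\Gamma$ and $\one_{\{X_i>0\}}dT_i=\one_{\{X_i>0\}}dt$. The measure $dL=dL^i(T_i)/\alpha_i$ is carried by $\{X_i=0\}$ for every $i$. Summing \eqref{eq:changed} over $i$ gives \eqref{eq:mp}, and $\sum_idT_i=dt$ gives \eqref{eq:sticky}.

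Conversely, let $X$ be a Walsh diffusion. Compare \eqref{eq:mp} with \eqref{eq:changed} for the function equal to $\varphi_1-1$ on $e_i$ and to $0$ elsewhere. A continuous local martingale of finite variation is constant, so
\[
\varphi_1(X)\one_{\{X_i>0\}}(dT_i-dt)+D_i\varphi_1\,\big(dL^i(T_i)-\alpha_i\,dL\big)=0.
\]
The two terms are carried by disjoint sets, so both vanish. Together with \eqref{eq:sticky}, this gives $\sum_idT_i=\one_{\{X\ne v\}}dt+\sum_id_i\alpha_i\,dL=dt$.
\end{proof}

We solve \eqref{eq:lt} by increasing $t^*$ in small steps. Fix a finite horizon, and let $c>0$ be a lower bound for the $\alpha_i$ up to that horizon. Below the horizon take $t_0<t_1\le t_0+r$, where $r\le1$ will be small. In the rest of this section $C$ may depend on $N$, $\gamma$, $c$, the $\Phi_i$, and the H\"older constant of $\alpha$ up to the horizon. It does not depend on $t_0,t_1,r$. Put
\[
p=\alpha(t_1),\qquad\alpha^*(t)=\alpha(t\wedge t_1),\qquad\Pi=\mathrm{Id}-p\bs1^\top.
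\]

Let $\nu_i$ and $\pi$ be the positive measures on $[0,\infty)$ with Laplace transforms $\Phi_i(\lambda)/\lambda$ and $1/\bar\Phi(\lambda)$, where $\bar\Phi=\sum_ip_i\Phi_i$. For smooth $f$ on $\R$ that vanishes on $[t_1,\infty)$, set
\[
\cA_if(t)=\int f'(t+s)\,\nu_i(ds),\qquad Gf(t)=\int f(t+s)\,\pi(ds),\qquad R_if=-\cA_iGf.
\]
These functions vanish on $[t_1,\infty)$, and we give them the value $0$ at $\infty$. Laplace transforms show that $\sum_ip_iR_if=f$.

Let $B$ be the Banach space of $\gamma$-H\"older functions on $[t_0,\infty)$ that vanish on $[t_1,\infty)$, normed by the H\"older seminorm $[\cdot]_\gamma$. Elements of $B$ are extended to the left by a constant.

\begin{lemma}\label{lem:schauder}
The operators $R_i$ extend to $B$, with $[R_if]_\gamma\le C[f]_\gamma$. For small $r$, the operator $Qf=\sum_i\alpha_i^*R_if$ is invertible on $B$, and $\|Q^{-1}\|\le2$.
\end{lemma}

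\begin{proof}
If $0\le\arg\lambda\le5\pi/6$, then by \eqref{eq:krein} all the $\Phi_j(\lambda)$ lie in this same sector. Hence $|\bar\Phi|\ge\cos(5\pi/12)\sum_jp_j|\Phi_j|$ there. By symmetry, $\Phi_i/\bar\Phi$ is holomorphic and bounded by $C$ on $|\arg\lambda|<5\pi/6$. Invert the Laplace transform $\Phi_i/(\lambda\bar\Phi)$ along the arc $|\lambda|=1/s$ and the rays $\arg\lambda=\pm3\pi/4$; see \cite[Theorem 2.6.1]{ABHN}. This shows that $\nu_i*\pi$ has a density $q$ with
\[
|q^{(k)}(s)|\le Cs^{-k},\qquad k=0,1,2.
\]

Let $f$ be smooth and $x>0$. Put $F(s)=f(t+x+s)-f(t+s)$ and $\tilde F(s)=\int_s^{s+x}(f(t+y)-f(t))\,dy$, so that $\tilde F'=F$. Integrating by parts,
\[
R_if(t)-R_if(t+x)=\int_0^\infty qF'=-q(x)F(0)-\int_0^xq'\,(F-F(0))+q'(x)\tilde F(x)+\int_x^\infty q''\tilde F.
\]
Now $|F(0)|\le[f]_\gamma x^\gamma$, $|F(s)-F(0)|\le2[f]_\gamma s^\gamma$ and $|\tilde F(s)|\le[f]_\gamma x(s+x)^\gamma$. So the right side is at most $C[f]_\gamma x^\gamma$ in absolute value.

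For $f\in B$, take mollifications $f_n$ that average $f$ over $[t,t+1/n]$. They converge to $f$ in $[\cdot]_{\gamma/2}$. By the same estimate with $\gamma/2$, the functions $R_if_n$ converge locally uniformly. This defines $R_if$ and proves the bound.

Finally $Q=\mathrm{Id}+\sum_i(\alpha_i^*-p_i)R_i$, and $[fk]_\gamma\le2r^\gamma[f]_\gamma[k]_\gamma$ on $B$. Hence $\|Q-\mathrm{Id}\|\le Cr^\gamma$.
\end{proof}

\begin{lemma}\label{lem:corrector}
For small $r$ there are bounded continuous functions $U:[0,\infty]\to\R^N$ and $g:[0,\infty]\to\R^{N\times N}$ such that
\[
g=\Pi\ \text{ on }[t_1,\infty],\qquad g\alpha^*=0\ \text{ on }[t_0,\infty],\qquad[g]_\gamma\le C,
\]
and such that, for every optional path $\ell$, the process
\[
\cN(u)=\Pi\ell(u)+U(H(u))-\int_0^ug(H(s))\,d\ell(s)
\]
is a martingale.
\end{lemma}

\begin{proof}
Apply (O) to \eqref{eq:exp} and integrate by parts. We find that $e^{-\lambda H}+\sum_i\Phi_i(\lambda)\int e^{-\lambda H}\,d\ell_i$ is a martingale. A smooth function $W$ that vanishes on $[t_1,\infty)$ can be written on $[0,\infty)$ as $\int e^{-(1+\ii y)t}k(y)\,dy$, with $k$ a Schwartz function. Hence $W(H)-\sum_i\int\cA_iW(H)\,d\ell_i$ is a martingale. Take $W=Gf_n$, with $f_n$ as in the previous proof, and pass to the limit. Then
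\[
Gf(H)+\sum_i\int R_if(H)\,d\ell_i
\]
is a martingale for all $f\in B$. It remains to put $f^j=Q^{-1}(\alpha_j^*-p_j)$, $U_j=Gf^j$ and $g_{ji}=\Pi_{ji}-R_if^j$.
\end{proof}

We now compare two allocations $\ell,\ell'$, with clocks $H,H'$ and velocities at least $c$ in each coordinate. Call them \emph{matched} if they agree up to $S=\inf\{u:H(u)\ge t_0\}$ and their velocities after $S$ lie in $\alpha([t_0,t_1])$. For such a pair put
\begin{gather*}
\Delta=\ell-\ell',\qquad\hat\ell=\ell\vee\ell',\qquad\hat H=h(\hat\ell),\qquad\cG_u=\cH_{\hat\ell(u)},\\
\err(u)=\one_{\{u\ge S\}}\big(|\dot\ell(u)-\alpha^*(H(u))|+|\dot\ell'(u)-\alpha^*(H'(u))|\big).
\end{gather*}
Note that $\Pi\Delta=\Delta$ and $|\dot\Delta|\le Cr^\gamma$. The next lemma shows that $\Delta$ is close to a martingale in the joint filtration.

\begin{lemma}\label{lem:compare}
For matched allocations there is a $(\cG_u)$-martingale $M$ with mean zero such that
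\begin{equation}\label{eq:compare}
M(u)=g(\hat H(u))\Delta(u)-J(u)+\mathcal R(u),\qquad|\mathcal R(u)|\le C|\Delta(u)|\,\E[O(u)\,|\,\cG_u].
\end{equation}
Here $J(0)=0$, $|\dot J|\le C\err$, and $O(u)$ is the oscillation of $g$ on the interval from $H(u)\wedge H'(u)$ to $\hat H(u+|\Delta(u)|/c)$. In particular,
\begin{equation}\label{eq:rough}
|M(u)+J(u)-\Delta(u)|\le Cr^\gamma|\Delta(u)|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $u$, and put $u^+=u+|\Delta(u)|/c$. The optional path $\tilde\ell(s)=\ell(s)\vee\hat\ell(u)$, $s\ge u$, starts at $\hat\ell(u)$ and coincides with $\ell$ for $s\ge u^+$. Let $\tilde H$ be its clock. Applying Lemma~\ref{lem:corrector} to $\tilde\ell$ gives, for every $\bar u\ge u+u/c$,
\begin{align*}
\E[\cN(\bar u)\,|\,\cG_u]={}&\Pi\hat\ell(u)+U(\hat H(u))-\int_0^ug(H)\,d\ell\\
&+\E\Big[\int_u^{u^+}g(\tilde H)\,d\tilde\ell-\int_u^{u^+}g(H)\,d\ell\,\Big|\,\cG_u\Big].
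\end{align*}
Replace $g(\cdot)$ by $g(\hat H(u))$ in the last two integrals. Their difference becomes $g(\hat H(u))(\ell(u)-\hat\ell(u))$, and the error is at most $C|\Delta(u)|O(u)$.

The same formula holds for the process $\cN'$ attached to $\ell'$. Therefore $M(u)=\E[\cN(\bar u)-\cN'(\bar u)\,|\,\cG_u]$ does not depend on large $\bar u$, and it is a martingale with mean zero. Subtracting the two formulas gives \eqref{eq:compare}, with $J=\int g(H)\,d\ell-\int g(H')\,d\ell'$. The bound on $\dot J$ follows from $g\alpha^*=0$.

If $\Delta(u)\neq0$, then both clocks are in $[t_0,\infty]$, where $|g-\Pi|\le Cr^\gamma$. This gives \eqref{eq:rough}.
\end{proof}

\begin{prop}\label{prop:stable}
Assume $N=2$ or \eqref{eq:index}, and let $r$ be small. For all $\bar u,\eps>0$ there is $\eta_0>0$ such that, for matched allocations,
\[
\eta:=\E\int_0^{\bar u+3}\err(u)\,du\le\eta_0\quad\Longrightarrow\quad\P\Big(\sup_{u\le\bar u}|\Delta(u)|\ge\eps\Big)\le\eps.
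\]
\end{prop}

\begin{proof}
\emph{Case $N=2$.} The path $\ell'$, stopped when it leaves the rectangle $[0,\ell(u)]$, is $\cH_{\ell(u)}$-measurable. It leaves through the right side, the corner or the top according as $\Delta_1(u)$ is negative, zero or positive. So the sign of $\Delta_1(u)$ is measurable for $\cH_{\ell(u)}$ and, by symmetry, for $\cH_{\ell'(u)}$. It follows that
\[
(\ell_1\vee\ell_1',\,\ell_2\wedge\ell_2')\quad\text{and}\quad(\ell_1\wedge\ell_1',\,\ell_2\vee\ell_2')
\]
are allocations. They are matched, they have the same error function almost everywhere, and their difference has first coordinate $|\Delta|$. Taking expectations in \eqref{eq:rough} for this pair gives $\E|\Delta(u)|\le C\eta$ for $u\le\bar u$. Since $\Delta$ is $1$-Lipschitz, the claim follows.

\emph{Case \eqref{eq:index}.} Let $h_0$ have the law of $h$ for edge processes started at $0$. For $x\le1$ we have $\P(h_0(s\bs1)>x)\le Cs\sum_i\Phi_i(1/x)\le Csx^{-2\gamma}$. Integration gives
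\begin{equation}\label{eq:log}
\E[(h_0(s\bs1)\wedge1)^{2\gamma}]\le Cs\log(1/s),\qquad s\le1/2.
\end{equation}
Let $S_n=\inf\{u:|\Delta(u)|\ge2^{-n}\}$ and $E_n=\{S_n\le\bar u\}$. We claim that, for all large $n$,
\begin{equation}\label{eq:cross}
\P\big(E_n\cap\{S_{n-1}\le S_n+r/n\}\big)\le\tfrac12\P(E_n)+C2^n\eta.
\end{equation}

Put $\delta=2^{1-n}$, $u_k=k\delta$ and $K=\lceil2/c\rceil+1$. Consider the following stopping times of $(\cG_{u_k})_k$:
\[
\kappa=\lceil S_n/\delta\rceil,\qquad\kappa'=\lceil S_{n-1}/\delta\rceil,\qquad\kappa''=\kappa'\wedge\big(\kappa+\lfloor r/(n\delta)\rfloor+1\big).
\]
Define $\Omega_k=r^\gamma$ if $k<\kappa+K$, and otherwise
\[
\Omega_k=\min\big\{1,\ \hat H(u_{k+K})\wedge t_1-\hat H(u_{k-K})\wedge t_1\big\}^\gamma.
\]

Suppose that $\kappa\le k<\kappa'$. Then $|\Delta|\le2\delta$ on $[0,u_{k+1}]$, and both clocks are at least $t_0$ at $u_k$. If moreover $k\ge K$, then $\ell(u_k),\ell'(u_k)\ge\hat\ell(u_{k-K})$. So $g$ and $\alpha^*$ oscillate by at most $C\Omega_k$ between $H(u_k)\wedge H'(u_k)$ and $\hat H(u_{k+K})$. In particular $|\dot\Delta|\le C\Omega_k+\err$ on $[u_k,u_{k+1}]$, and $O(u_k),O(u_{k+1})\le C\Omega_k$. By \eqref{eq:compare},
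\[
|M(u_{k+1})-M(u_k)|\le C\delta\big(\Omega_k+\E[\Omega_k|\cG_{u_k}]+\E[\Omega_k|\cG_{u_{k+1}}]\big)+C\int_{u_k}^{u_{k+1}}\err.
\]
On $\{\kappa\le k-K\}$, property (M) at $\hat\ell(u_{k-K})$ and \eqref{eq:log} give $\E[\Omega_k^2\,|\,\cG_{u_{k-K}}]\le Cn\delta$. There are at most $K$ other indices $k\geq\kappa$, and at most $r/(n\delta)+1$ indices in $[\kappa,\kappa'')$. By orthogonality of martingale increments,
\[
\E\big[\one_{E_n}|M(u_{\kappa''})-M(u_\kappa)|^2\big]\le C\delta^2(r^{2\gamma}+r+n\delta)\P(E_n)+C\delta\eta.
\]

On the event in \eqref{eq:cross} we have $\kappa''=\kappa'$ and $|\Delta(u_{\kappa'})-\Delta(u_\kappa)|\ge\delta/2-Cr^\gamma\delta$. By \eqref{eq:rough}, for small $r$, either $|M(u_{\kappa''})-M(u_\kappa)|\ge\delta/4$ or $C\int_0^{\bar u+3}\err\ge\delta/8$. Markov's inequality now proves \eqref{eq:cross}, for small $r$ and large $n$.

The intervals $[S_n,S_n+r/n]$ for which $E_n$ occurs and $S_{n-1}>S_n+r/n$ are disjoint subsets of $[0,\bar u+1]$. Also $E_{n_0}\subset E_n$ for $n\ge n_0$. So for large $n_0<n_1$, \eqref{eq:cross} yields
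\[
\Big(\tfrac12\P(E_{n_0})-C2^{n_1}\eta\Big)\sum_{n_0<n\le n_1}\frac rn\le\bar u+1.
\]
The harmonic series diverges. Choose $n_0$ with $2^{-n_0}\le\eps$, then $n_1$ large, and then $\eta_0$ small.
\end{proof}

\begin{prop}\label{prop:solve}
Assume $N=2$ or \eqref{eq:index}. For every $t^*$, equation \eqref{eq:lt} has exactly one solution among allocations.
\end{prop}

\begin{proof}
This is clear for $t^*=0$. Suppose that it holds for $t^*=t_0$, with solution $\ell^0$. We prove it for $t^*=t_1$. As $r$ depends only on the horizon, this suffices.

Given a solution for $t_1$, switch to the velocity $\alpha(t_0)$ at time $S$. The result is a solution for $t_0$, so it equals $\ell^0$. Hence any two solutions for $t_1$ are matched, with $\err=0$. They coincide by Proposition~\ref{prop:stable}.

For existence, let $\ell^n$ follow $\ell^0$ up to $S$ and then solve the Euler scheme
\[
\dot\ell^n(u)=\alpha^*\big(H^n(S\vee\lfloor nu\rfloor/n)\big).
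\]
These are pairwise matched allocations. The increments of $H^n\wedge t_1$ after $S$ add up to at most $r$. So, by H\"older's inequality, the integral of $|\dot\ell^n-\alpha^*(H^n)|$ over $[S,\infty)\cap[0,\bar u+3]$ is $O(n^{-\gamma})$. By Proposition~\ref{prop:stable}, a subsequence converges almost surely, locally uniformly, to an allocation $\ell$. Each $\ell_i$ is strictly increasing, so $H^n(u)\to H(u)$ for all but countably many $u$ along this subsequence. Hence $\ell$ solves \eqref{eq:lt}.
\end{proof}

Uniqueness in law needs no restriction on the H\"older exponent.

\begin{prop}\label{prop:law}
Under Assumption~\ref{assume}, all Walsh diffusions with weights $\alpha$ started from $x^0$ have the same law, and they are strong Markov.
\end{prop}

\begin{proof}
Let $\mu(ds)=\E[dL(s)]$. By \eqref{eq:sticky}, \eqref{eq:mp} and \eqref{eq:phi},
\[
e^{-\lambda t}\varphi_\lambda(X(t))+\sum_i\Phi_i(\lambda)\int_0^te^{-\lambda s}\alpha_i(s)\,dL(s)
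\]
is a local martingale. Localization and monotone convergence give
\[
\sum_i\Phi_i(\lambda)\int e^{-\lambda s}\alpha_i(s)\,\mu(ds)=\varphi_\lambda(x^0).
\]
So the difference $\tilde\mu$ of two such measures satisfies $\sum_i\nu_i*(\alpha_i\tilde\mu)=0$. Integrate $(Gf_n)'$ against this identity and let $n\to\infty$. We get $\int\sum_i\alpha_iR_if\,d\tilde\mu=0$ for $f\in B$. Since $Q$ is onto, if $\tilde\mu$ vanishes on $[0,t_0)$ then it vanishes on $[0,t_1)$. Thus $\mu$ is unique.

For bounded continuous $k$ on $\Gamma$, put $w(y)=\E_y\int_0^{\tau_i(0)}e^{-\lambda s}k(Y_i(s))\,ds$ on $e_i$. On each edge, $w$ is the resolvent of $k$ minus a multiple of $\varphi_\lambda$. It is therefore a test function, with $\cL w=\lambda w-k$ and $w(v)=0$. Hence
\[
\E\int_0^\infty e^{-\lambda t}k(X(t))\,dt=w(x^0)+\sum_i\big(D_iw+d_ik(v)\big)\int e^{-\lambda s}\alpha_i(s)\,\mu(ds),
\]
which determines the law of each $X(t)$.

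The same computation can be made conditionally on the past at a bounded stopping time $S$, with the weights $\alpha(S+\cdot)$. It shows that the conditional law of $X(S+t)$ is determined by $S$, $X(S)$ and $t$. Both assertions follow as in \cite[Theorem 4.4.2]{EK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Propositions~\ref{prop:reduce} and \ref{prop:solve}, for each $t^*$ there is a random time change solving \eqref{eq:balance} on $[0,t^*]$, and it is unique on that interval. These solutions are therefore consistent, and they define the unique solution on $[0,\infty)$. Lemma~\ref{lem:equiv} and Proposition~\ref{prop:law} give the assertions about $X$. If $\alpha$ is constant, then $\ell(u)=u\alpha$, and the last assertion is Proposition~\ref{prop:reduce}(i).
\end{proof}

\section{Proof of Sharpness}\label{sec:sharp}

We take the edges of Theorem~\ref{thm:sharp}, and write $\tau$ for a subordinator with exponent $\lambda^\beta$. We use the standard estimates
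\[
\P(\tau(s)>x)\le Csx^{-\beta},\qquad\E[1\wedge\theta\tau(s)]\le Cs\theta^\beta,\qquad\E\inf\{s:\tau(s)>t\}\le Ct^\beta.
\]
We also use the arcsine law \cite[Chapter III]{Be}: the last value of $\tau$ before it passes $t$, divided by $t$, has the $\mathrm{Beta}(\beta,1-\beta)$ law.

Since the edges are identical, (O) applied to \eqref{eq:exp} has the following consequence.
\begin{enumerate}
\item[(S)] Let $\bs a,\bs b$ be bounded stopping points with $|\bs b|_1-|\bs a|_1=s$ constant. On any event of $\cH_{\bs a}$ on which $\bs a\le\bs b$, the conditional law of $h(\bs b)-h(\bs a)$ given $\cH_{\bs a}$ is the law of $\tau(s)$.
\end{enumerate}
In particular, the clock of every allocation is a copy of $\tau$.

We may assume that $\beta/4\le\gamma<\beta/2$. Fix $\eta\in(0,1/200)$ with $\kappa:=1-2\gamma/\beta-10\eta>0$, and note that $\kappa\le1/2$. Let $\eps_1$ be small, and define $\eps_{k+1}=\eps_k^{1/(1-\eta)}$ and
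\[
\theta_k=\eps_k^{-1/\beta},\quad a_k=\eps_k^{\gamma/\beta},\quad\lambda_k=\eps_k^\kappa,\quad\sigma_k=a_k\sqrt{\eps_k\lambda_k}=\eps_k^{1-5\eta},\quad\rho_k=\eps_k^{1-2\eta}.
\]
In this section the constants $C,c>0$ depend only on $N,\beta,\gamma,\eta$. The symbols $o(1)$ and $\ll$ refer to $\eps_1\to0$, uniformly in all indices.

Let $t_k$ be the largest zero of $\sin(\theta_k\,\cdot)$ below $\lambda_k^{1/\beta}$, and let $t_k'$ be its smallest zero above $t_{k+1}$. Then $t_k^\beta\asymp\lambda_k$ and $(t_k')^\beta\asymp\lambda_{k+1}$. Let $p=\bs1/N$, let $\bs e_i$ be the unit vectors, and put
\[
(\bs z_k,\bs w_k)=\begin{cases}(\bs e_3-p,\ \bs e_1-\bs e_2),&k\text{ odd},\\(\bs e_1-p,\ \bs e_3-\bs e_2),&k\text{ even}.\end{cases}
\]
Then $\bs w_k\cdot p=\bs w_k\cdot\bs z_k=0$ and $\bs w_{k-1}\cdot\bs z_k=1$. Our weights are
\begin{equation}\label{eq:weights}
\alpha(t)=p+\sum_{k\ge1}f_k(t)\bs z_k,\qquad f_k(t)=a_k\sin(\theta_kt)\one_{[t_k',t_k]}(t).
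\end{equation}
The $f_k$ are continuous, have disjoint supports, and satisfy $[f_k]_\gamma\le2a_k\theta_k^\gamma=2$. So $\alpha$ is $\gamma$-H\"older. It is Lipschitz away from $t=0$, it equals $p$ after $t_1$, and $\alpha_i\ge1/(2N)$ when $\eps_1$ is small.

The idea is that stage $k$ preserves the separation of two solutions in the direction $\bs w_k$. This makes their fluctuations uncorrelated, and a larger separation is created in the direction $\bs w_{k-1}$. We first check that the equation is well posed away from time $0$.

\begin{lemma}\label{lem:lip}
For $t>0$ and every realization of $(\tau_i)$, the equation $\bs y(u)=\int_0^u\alpha(t+h(\bs y(s)))\,ds$ has a unique solution, and it is the limit of the Euler scheme.
\end{lemma}

\begin{proof}
The Euler polygons are equicontinuous. Every limit point is a solution, because $h$ is continuous at almost every point of a strictly increasing path.

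Suppose that two solutions $\bs y,\bs y'$ agree up to $u$. Let $D\le x$ be their maximal distance on $[u,u+x]$, and put $H=h(\bs y)$. For $s\in[u,u+x]$, the point $\bs y'(s)$ lies between $\bs y(u\vee(s-2ND))$ and $\bs y(s+2ND)$. If $\Lambda$ is the Lipschitz constant of $\alpha$ on $[t,\infty)$, then
\begin{align*}
D&\le\Lambda\int_u^{u+x}\big[H(s+2ND)-H(u\vee(s-2ND))\big]\,ds\\
&\le4N\Lambda D\,\big[H(u+x+2Nx)-H(u)\big].
\end{align*}
By right-continuity of $H$, we get $D=0$ for small $x$. So the solutions agree everywhere.
\end{proof}

Fix $m\ge1$ and put $u_*=\sigma_m$. Let $\ell$ and $\ell'$ be the allocations that have velocities $p+\bs w_m/(2N)$ and $p$ on $[0,u_*]$, and that afterwards solve $\dot\ell=\alpha(H)$ and $\dot\ell'=\alpha(H')$. They exist by Lemma~\ref{lem:lip}. For $1\le k\le m+1$, their separation at the end of stage $k$ is
\[
Z_k=\frac{u_*}{2N}\bs w_m+\sum_{j\ge k}\bs z_j\int_{u_*}^\infty\big[f_j(H(u))-f_j(H'(u))\big]\,du.
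\]

Put $\zeta=e^{-\ii\pi\beta/2}$ and $c_\beta=\operatorname{Re}\zeta>0$, so that $\E e^{\ii\theta_j\tau(s)}=e^{-\zeta s/\eps_j}$. The martingale
\[
e^{\ii\theta_jH(u)}+\frac\zeta{\eps_j}\int_0^ue^{\ii\theta_jH(s)}\,ds
\]
has bracket $2c_\beta u/\eps_j$. Stop it when $H$ passes $t_j$, which takes expected local time at most $C\lambda_j$. The set where $H\in[t_j',t_j]$ is an interval, so Doob's inequality gives
\begin{equation}\label{eq:onepoint}
\Big\|\sup_{u\geq u_*}\Big|\int_{u_*}^uf_j(H(s))\,ds\Big|\Big\|_{L^2}\le Ca_j\sqrt{\eps_j\lambda_j}=C\sigma_j.
\end{equation}
The same holds for $H'$. Note also that $\sum_{j\ge k}\sigma_j\le2\sigma_k$.

\begin{prop}\label{prop:amplify}
For $1\le k\le m$,
\[
\P\big(|\bs w_k\cdot Z_{k+1}|\ge\rho_{k+1},\ |\bs w_{k-1}\cdot Z_k|<\rho_k\big)\le C\eps_k^c.
\]
\end{prop}

\begin{proof}
We drop the index $k$ from $\eps,\theta,a,\lambda,\sigma,\rho$, and write $\bs w=\bs w_{k-1}$. Put
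\[
\delta=\eps^{1-6\eta},\qquad b=\eps^{1-13\eta},\qquad r=t_k\eps^{\eta/\beta}.
\]
Then $r^\beta\asymp\lambda\eps^\eta$ and
\[
ab\ll\eps\ll\rho\ll\sigma\ll\delta\ll b\ll\lambda_{k+1}\ll\lambda.
\]

Delete the terms $f_j$, $j<k$, from the equations for $\ell$ and $\ell'$. This changes neither $Z_k$ nor $Z_{k+1}$. Now $\Delta=\ell-\ell'$ tends to $Z_k$, and after $u_*$ both velocities are within $a$ of $p$. Let
\[
V(u)=\sup_{s\le u}\max\{|\ell(s)-sp|,\,|\ell'(s)-sp|\}.
\]
By \eqref{eq:onepoint}, $\|V(\infty)\|_{L^2}\le C\sigma$. For $n\geq1$ define
\[
u_n=nb,\quad u_n^\pm=u_n\pm3N\delta,\quad\cG_n=\cH_{u_np},\quad\bar H(u)=h(up),\quad M_n=\E[\bs w\cdot Z_k\,|\,\cG_n].
\]

\emph{Step 1: the martingale follows the separation.} On $\{V(u_n^-)\le2\delta\}$ we have
\[
\ell(u_n^-),\ell'(u_n^-)\le u_np\le\ell(u_n^+),\ell'(u_n^+).
\]
So this event belongs to $\cG_n$, and on it both paths up to $u_n^-$ are $\cG_n$-measurable. By (S), on this event $H(u)$ and $H'(u)$ have the same conditional law for every $u\ge u_n^+$. Hence
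\begin{equation}\label{eq:follow}
M_n=\E[\bs w\cdot\Delta(u_n^+)\,|\,\cG_n]=\bs w\cdot\Delta(u_n^-)+O(a\delta).
\end{equation}
If $V(u_n^-)\le\delta$, then $V(u_{n+2})\le2\delta$. In that case \eqref{eq:follow} applies to both $n$ and $n+1$, and
\begin{equation}\label{eq:incr}
M_{n+1}-M_n=\Xi_n+O(a\delta),\qquad\Xi_n:=\bs w\cdot\big(\Delta(u_{n+1})-\Delta(u_n^+)\big)=O(ab).
\end{equation}

\emph{Step 2: a lower bound on the variance.} For $n\ge2$, let $A_n\in\cG_n$ be the event
\[
V(u_n^-)\le\delta,\qquad|\bs w_k\cdot\Delta(u_n^-)|\ge\rho_{k+1},\qquad t_k'\le\bar H(u_{n-1}),\qquad\bar H(u_n)\le t_k-r.
\]
We claim that
\begin{equation}\label{eq:variance}
\E[(M_{n+1}-M_n)^2\,|\,\cG_n]\ge c_\beta a^2b\eps\quad\text{on }A_n.
\end{equation}
In this step we work on $A_n$, conditionally on $\cG_n$.

For $u\in[u_n^+,u_{n+1}]$, consider the $\cG_n$-measurable straight lines
\[
\bs x(u)=\ell(u_n^-)+(u-u_n^-)p,\qquad\bs x'(u)=\ell'(u_n^-)+(u-u_n^-)p.
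\]
They lie above $u_np+2\delta\bs1$, and they are within $2ab$ of $\ell$ and $\ell'$ respectively. Set
\[
\bar\Xi_n=a\int_{u_n^+}^{u_{n+1}}\big[\sin\theta h(\bs x(u))-\sin\theta h(\bs x'(u))\big]\,du.
\]
For these $u$, both $H(u)$ and $H'(u)$ lie in $[\bar H(u_{n-1}),\bar H(u_{n+2})]$. This interval is contained in $[t_k',t_k]$, except with probability at most $Cb/r^\beta$. When it is, $\bs w\cdot\dot\Delta=a\sin\theta H-a\sin\theta H'$. Moreover, $H(u)$ and $h(\bs x(u))$ both lie between $h(\bs x(u)-2ab\bs1)$ and $h(\bs x(u)+2ab\bs1)$, whose difference has the law of $\tau(4Nab)$. The same holds for $H'$ and $\bs x'$. Therefore
\begin{equation}\label{eq:straight}
\E[(\Xi_n-\bar\Xi_n)^2\,|\,\cG_n]\le C(ab)^2\Big(\frac{ab}\eps+\frac b{r^\beta}\Big)=o(a^2b\eps).
\end{equation}
For the last equality we used $ab^2/\eps^2\le\eps^{1/4-26\eta}$ and $b^2/(\eps r^\beta)\le C\eps^{1/2-27\eta}$.

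Let $\bs y,\bs y'$ be points on the two lines, or on the same line. Then
\[
2\sin\theta h(\bs y)\,\sin\theta h(\bs y')=\operatorname{Re}e^{\ii\theta(h(\bs y)-h(\bs y'))}-\operatorname{Re}e^{\ii\theta(h(\bs y)+h(\bs y'))}.
\]
By independence of increments, the conditional expectation of the second exponential has modulus at most $e^{-c_\beta\delta/\eps}$. That of the first has modulus $e^{-c_\beta|\bs y-\bs y'|_1/\eps}$.

If the points are on different lines, then
\[
|\bs y-\bs y'|_1\ge|\bs w_k\cdot(\bs y-\bs y')|=|\bs w_k\cdot\Delta(u_n^-)|\ge\rho_{k+1}\ge\eps^{1-\eta}.
\]
If they are on the same line, with parameters $u,u'$, the first term has conditional expectation $\operatorname{Re}e^{-\zeta|u-u'|/\eps}$. Thus, up to terms smaller than every power of $\eps$,
\[
\E[\bar\Xi_n^2\,|\,\cG_n]=a^2\iint_{[u_n^+,u_{n+1}]^2}\operatorname{Re}e^{-\zeta|u-u'|/\eps}\,du\,du'=(2c_\beta+o(1))\,a^2b\eps.
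\]
Since $(a\delta)^2=\eps^\eta a^2b\eps$, the claim \eqref{eq:variance} follows from \eqref{eq:incr} and \eqref{eq:straight}.

\emph{Step 3: the martingale is seldom small.} Let $\chi$ be the even convex $C^1$ function that equals $x^2/2$ on $[-3\rho,3\rho]$ and is affine outside. Then $\chi(M_n)$ is a submartingale. On $A_n\cap\{|M_n|\le2\rho\}$, \eqref{eq:incr} gives $|M_{n+1}|\le3\rho$. There, by \eqref{eq:variance}, the conditional increment of $\chi(M_n)$ is at least $c_\beta a^2b\eps/2$. On the other hand, $\E\chi(M_n)\le3\rho\,\E|\bs w\cdot Z_k|\le C\rho\sigma$ for all $n$. Hence
\begin{equation}\label{eq:occupation}
\sum_{n\ge2}\P(A_n\cap\{|M_n|\le2\rho\})\le\frac{C\rho\sigma}{a^2b\eps}=\frac{C\rho\lambda}{\sigma b}.
\end{equation}

\emph{Step 4: the end of the stage.} Define $n^*\geq0$ by $\bar H(n^*b)\le t_k<\bar H((n^*+1)b)$, and let $\tilde u=\sqrt{\lambda_k\lambda_{k+1}}$. Outside an event of probability at most $C\eps^c$ we have
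\[
V(\infty)\le\delta,\qquad\bar H(n^*b)\le t_k-r,\qquad\bar H(\tilde u)\ge t_k',\qquad\bar H(\tilde u+2b)\le t_k.
\]
The first bound follows from Chebyshev's inequality and the second from the arcsine law. The last two fail with probability at most $C\sqrt{\lambda_{k+1}/\lambda_k}$.

Assume these four bounds. Then $(n^*-1)b>\tilde u$, so $n^*\ge2$ and $\bar H(u_{n^*-1})\ge t_k'$. Both $H$ and $H'$ are at least $t_k'$ at time $u_{n^*}^-$. Since $\bs w_k\cdot\bs z_k=0$, it follows that $\bs w_k\cdot\Delta(u_{n^*}^-)=\bs w_k\cdot Z_{k+1}$. Both clocks exceed $t_k$ at time $u_{n^*+2}$, so $Z_k=\Delta(u_{n^*+2})$. By \eqref{eq:follow}, $|M_{n^*}-\bs w\cdot Z_k|\le Cab\le\rho$.

Therefore the event in the proposition implies that $A_{n^*}$ occurs and $|M_{n^*}|\le2\rho$. On $A_n$ we have $\P(n^*=n\,|\,\cG_n)\le Cb/r^\beta$. By \eqref{eq:occupation}, the probability in question is at most
\[
C\eps^c+\frac{Cb}{\lambda\eps^\eta}\cdot\frac{\rho\lambda}{\sigma b}=C\eps^c+C\eps^{2\eta}.\qedhere
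\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take the weights \eqref{eq:weights}. Uniqueness in law is Proposition~\ref{prop:law}.

For existence we label excursions, as is done for two edges in \cite{EM,BO}. Let $R$ be a copy of $Y_1$ with local time $L$. Given $R$, send each excursion independently to edge $i$ with probability $\alpha_i(g)$, where $g$ is its starting time. Call the result $X$. It suffices to check \eqref{eq:mp} for test functions $f$ that vanish off $e_i\setminus\{v\}$.

Fix $s$, and let $g_t$ be the last zero of $R$ before $t$. Given $R$ and the past of $X$ at time $s$, the probability that $X(t)\in e_i$ is $k(g_t)$ for $t\geq s$ with $R(t)>0$. Here $k=\alpha_i$ on $[s,\infty)$ and $k=\one_{\{X(s)\in e_i\setminus\{v\}\}}$ on $[0,s)$. The balayage formula \cite[Chapter VI, \S4]{RY} gives $d\big(k(g_t)f(R(t))\big)=k(g_t)\,df(R(t))$ after $s$. Also $k(g_t)=\alpha_i(t)$ for $dL$-almost every $t>s$. Together with \eqref{eq:edgemart}, this shows that \eqref{eq:mp} is a martingale.

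Next we show that $\ell$ and $\ell'$ separate. By \eqref{eq:onepoint},
\[
\|\bs w_m\cdot Z_{m+1}-\sigma_m/N\|_{L^2}\le C\sigma_{m+1},
\]
so $\P(|\bs w_m\cdot Z_{m+1}|<\rho_{m+1})\le C\eps_m^c$. Summing Proposition~\ref{prop:amplify} over $k$ gives $\P(|\bs w_0\cdot Z_1|<\rho_1)\le C\sum_k\eps_k^c$. Also $\ell(1)-\ell'(1)=Z_1$ unless $H(1)\wedge H'(1)\le t_1$, which has probability at most $C\lambda_1$. We now fix $\eps_1$ so small that these two probabilities add up to at most $1/2$. Then
\begin{equation}\label{eq:separate}
\E|\ell(1)-\ell'(1)|\ge\rho_1/4\qquad\text{for every }m.
\end{equation}

Suppose that some random time change makes $\bs Y(\bs T)$ a Walsh diffusion with weights $\alpha$. By Lemma~\ref{lem:equiv} and Proposition~\ref{prop:reduce}, there is an allocation $\ell^*$ with $\dot\ell^*=\alpha(H^*)$. Since $\ell^*(1)$ is a measurable function of $\bs Y$, there is a bounded continuous function $\Theta$ on path space with
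\[
\E|\ell^*(1)-\Theta(\bs Y)|\le\rho_1/10.
\]
By Lemma~\ref{lem:lip} there is a measurable map $\Psi_m$ such that
\[
\ell(1)=\ell(u_*)+\Psi_m\big(H(u_*),\bs Y^{\ell(u_*)}\big),
\]
and the same identity holds for $\ell'$ and for $\ell^*$. By (M) and (S), the pair $(H(u_*),\bs Y^{\ell(u_*)})$ has the same law for all three allocations.

As $m\to\infty$ we have $u_*\to0$, and the three shifted processes converge to $\bs Y$ locally uniformly. Therefore
\begin{align*}
\E|\ell(1)-\Theta(\bs Y)|&=\E\big|\Psi_m(H(u_*),\bs Y^{\ell(u_*)})-\Theta(\bs Y^{\ell(u_*)})\big|+o(1)\\
&=\E|\ell^*(1)-\Theta(\bs Y)|+o(1),
\end{align*}
where now $o(1)$ refers to $m\to\infty$. The same holds for $\ell'$. Thus $\limsup_m\E|\ell(1)-\ell'(1)|\le\rho_1/5$, which contradicts \eqref{eq:separate}.
\end{proof}

\end{document}
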